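\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\half}{\tfrac12}
\newcommand{\Gap}{\textnormal{\textsc{GapGreedy}}}
\newcommand{\Stable}{\textnormal{\textsc{StableGreedy}}}
\newcommand{\Split}{\textnormal{\textsc{Split}}}

\begin{document}

\title[Deterministic Mechanisms for Strategic Knapsack]{Improved and Tight Bounds for Deterministic Strategic Knapsack Mechanisms}
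\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the knapsack problem in which the items belong to agents who may hide some of them in order to have more of their own value packed. Without payments, the best approximation factor of a deterministic strategyproof mechanism was known to lie between $1/3$ and $1/\phi\approx 0.618$, where $\phi$ is the golden ratio. We improve both bounds: we give a $(\sqrt2-1)$-approximate mechanism, where $\sqrt2-1\approx0.414$, and show that no mechanism is better than $\frac12$-approximate. The new upper bound is tight up to one small item: a second mechanism always packs half of the optimal value, minus the value of one item that takes at most half of the capacity. For two agents, where the best factor was known to lie between $1/2$ and $1/\phi$, we show that it is exactly $1/\phi$.
\end{abstract}

\maketitle

\section{Introduction}

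A limited resource is often divided among requests that the party in charge only learns about from those who submit them. A computing center, for instance, assigns machine time to the jobs of several research groups. It can assess the length and the merit of every job it receives, but it cannot see the jobs that a group keeps to itself. The center faces a knapsack problem: every item $i$ in a set $E$ has a size $s_i>0$ and a value $v_i>0$, and the goal is a most valuable subset of total size at most the capacity, which we normalize to~$1$.

Solving this problem optimally invites manipulation. Suppose that one group has a job of value $6$ and size $0.8$ and a job of value $4$ and size $0.5$, and that another group has a single job of value $4$ and size $0.5$. The optimum consists of the two short jobs. If the first group hides its short job, its own value rises from $4$ to $6$, while the total falls from $8$ to $6$. A mechanism is called \emph{strategyproof} if hiding items never benefits their owner, and \emph{$\alpha$-approximate} if it always packs an $\alpha$-fraction of the optimal value.

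Chen, Gravin, and Lu~\cite{CGL} gave a randomized strategyproof mechanism with a constant approximation factor for this problem. Feigenbaum and Johnson~\cite{FJ} showed that no deterministic strategyproof mechanism is better than $1/\phi$-approximate, where $\phi=(1+\sqrt5)/2$, even for two agents. They matched this bound under the assumption that all agents but one are honest. Cembrano, Klimm, and Knaack~\cite{CKK} found the first deterministic mechanism with a constant factor, namely $1/3$. They also obtained $1/2$ for two agents, $1/2$ with randomization, and the tight factor $1/\phi$ when the value of every item equals its size. To our knowledge, the deterministic bounds for arbitrary values have not been improved since; see also the account in~\cite{CKKM}.

\subsection{Our Contribution and Techniques}

All mechanisms in this paper are deterministic. Table~\ref{tab:results} compares our bounds with the previous ones. We call an item \emph{large} if its size exceeds $1/2$ and \emph{small} otherwise.

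Our first result is a strategyproof and $(\sqrt2-1)$-approximate mechanism for any number of agents; see Theorem~\ref{thm:general}. We build on the quota technique of~\cite{CKK}: each agent receives a share of the capacity that cannot grow when the agent hides items, and the agent's best set within this share is packed. The mechanism of~\cite{CKK} either serves a single agent or follows the greedy order. Ours can also select a large item and fill the remaining capacity with items of other agents. Whether a large item is eligible for selection is decided without looking at the other items of its owner, and a potential function shows that a sufficiently valuable eligible item exists whenever the small items alone do not suffice.

Second, we show that no strategyproof mechanism is better than $\frac12$-approximate; see Theorem~\ref{thm:upper}. In particular, the factor $1/\phi$ for unit densities does not extend to arbitrary values. The proof uses a chain of large items with decreasing sizes and values. It yields a bound for each number $n$ of agents, which equals the bound of~\cite{FJ} for $n=2$ and is smaller for every $n\ge3$.

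Third, we match this upper bound up to the value of a single small item; see Theorem~\ref{thm:stable}. If every small item is worth at most an $\varepsilon$-fraction of the optimum, the best factor therefore lies between $1/2-\varepsilon$ and $1/2$. Large items may have any value here.

Finally, we settle the case of two agents by giving a strategyproof and $1/\phi$-approximate mechanism; see Theorem~\ref{thm:two}. The mechanism discounts each set of one agent by the value that the other agent could add in the same space.

We do not determine the best factor for arbitrary instances with many agents. It lies in the interval $[\sqrt2-1,1/2]$.

\begin{table}[tb]
\small
\begin{tabular}{@{}lllll@{}}
\toprule
 & \multicolumn{2}{c}{Lower bound} & \multicolumn{2}{c}{Upper bound}\\
 & previous & this paper & previous & this paper\\
\midrule
Any $n$ & $1/3$ \cite{CKK} & $\sqrt2-1$ [T.~\ref{thm:general}] & $1/\phi$ \cite{FJ} & $1/2$ [T.~\ref{thm:upper}]\\[2pt]
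Any $n$, class $\calI_\varepsilon$ & $1/3$ \cite{CKK} & $1/2-\varepsilon$ [C.~\ref{cor:eps}] & -- & $1/2$ [T.~\ref{thm:upper}]\\[2pt]
$n=2$ & $1/2$ \cite{CKK} & $1/\phi$ [T.~\ref{thm:two}] & $1/\phi$ \cite{FJ} & --\\
\bottomrule\\
\end{tabular}
\caption{Bounds on the best approximation factor of a deterministic strategyproof mechanism. In the class $\calI_\varepsilon$, every small item has value at most $\varepsilon$ times the optimum. T.\ and C.\ refer to a theorem and a corollary.}
\label{tab:results}
\end{table}

\subsection{Further Related Work}

Approximation as a substitute for payments was proposed as a research program by Procaccia and Tennenholtz~\cite{PT}. Dughmi and Ghosh~\cite{DG} and Fadaei and Bichler~\cite{FB} applied it to assignment problems in which agents can hide compatibilities. Cembrano, Klimm, Knaack, and Merino~\cite{CKKM} recently gave randomized mechanisms for agents who hide elements of a $2$-exchange system. Choosing between a single valuable item and a greedy solution, by comparing the item with an optimum computed without its owner, is a known device in budget-feasible mechanism design, where payments are allowed~\cite{Singer,CGLbudget}. Our eligibility conditions use comparisons of this kind.

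\section{Preliminaries}

An instance consists of agents $[n]=\{1,\dots,n\}$ and a finite set $E$ of items, partitioned into possibly empty sets $E_1,\dots,E_n$. Item $i$ has value $v_i>0$ and size $s_i\in(0,1]$. For $D\subseteq E$, we write $v(D)$ and $s(D)$ for the total value and size of $D$, and we let $D_a=D\cap E_a$ and $D_{-a}=D\setminus E_a$. The set $D$ is \emph{feasible} if $s(D)\le1$. For $c\in[0,1]$, let
\[
\OPT(D,c)=\max\{v(Z)\mid Z\subseteq D,\ s(Z)\le c\}\qquad\text{and}\qquad \OPT(D)=\OPT(D,1).
\]
We denote the set of small items of $E$ by $N$. The \emph{gap} of a large item $i$ is $g_i=1-s_i<1/2$. A feasible set contains at most one large item.

A mechanism $\M$ maps each instance to a feasible set $\M(E)\subseteq E$. A set $E'\subseteq E$ with $E\setminus E'\subseteq E_a$ is a \emph{deviation} of agent $a$, and we denote its set of small items by $N'$. The mechanism is \emph{strategyproof} if $v(\M(E')\cap E_a)\le v(\M(E)\cap E_a)$ for all $E$, all $a$, and all deviations $E'$ of $a$. It is \emph{$\alpha$-approximate} on a class of instances if $v(\M(E))\ge\alpha\,\OPT(E)$ for all instances in the class; we omit the class if it contains all instances. For $\varepsilon>0$, we let $\calI_\varepsilon$ be the class of instances in which every small item has value at most $\varepsilon\,\OPT(E)$.

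Each of our mechanisms computes \emph{quotas} $Q_a(E)\ge0$ with $\sum_aQ_a(E)\le1$ and packs, for each agent $a$, a subset of $E_a$ of size at most $Q_a(E)$ and value $\OPT(E_a,Q_a(E))$. We call the quotas \emph{monotone} if $Q_a(E')\le Q_a(E)$ for every deviation $E'$ of $a$. The following observation underlies the greedy mechanism of~\cite{CKK}.

\begin{lemma}\label{lem:quota}
A mechanism with monotone quotas is strategyproof.
\end{lemma}

\begin{proof}
For a deviation $E'$ of $a$, we have $\OPT(E'_a,Q_a(E'))\le\OPT(E_a,Q_a(E))$.
\end{proof}

\subsection{Greedy Solution}

The \emph{greedy order} sorts items by nonincreasing density $v_i/s_i$, with ties broken by a fixed order that does not depend on the reports. For a set $D$ of small items, a capacity $c\in[0,1]$, and $i\in D$, let $p_i(D)$ be the total size of the items of $D$ that precede $i$, and let
\[
x_i(D,c)=\min\Bigl\{1,\max\Bigl\{0,\frac{c-p_i(D)}{s_i}\Bigr\}\Bigr\}.
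\]
This is the \emph{fractional greedy solution}. We write
\[
P(D,c)=\{i\in D\mid x_i(D,c)=1\},\quad
\lambda(D,c)=\sum_{i\in D}v_ix_i(D,c),\quad
q_a(D,c)=\sum_{i\in D_a}s_ix_i(D,c).
\]
The set $P(D,c)$ is an initial segment of the greedy order of $D$, and at most one further item is used fractionally. It is well known that $\lambda(D,c)$ is the maximum of $\sum_iv_iy_i$ over all $y\in[0,1]^D$ with $\sum_is_iy_i\le c$; see~\cite[\S17.1]{KV}. In particular, $\lambda(D,c)$ is nondecreasing in both arguments and at least $\OPT(D,c)$. The first two parts of the next lemma are essentially contained in~\cite{CKK}.

\begin{lemma}\label{lem:greedy}
Let $D'\subseteq D$ be sets of small items and $0\le c'\le c\le1$.
\begin{enumerate}[label=(\roman*)]
\item\label{g:x} For every $i\in D'$, we have $x_i(D,c')\le x_i(D',c)$.
\item\label{g:q} If $D\setminus D'\subseteq E_a$, then $q_a(D',c')\le q_a(D,c)$, and $q_b(D,c')\le q_b(D',c)$ for all $b\ne a$.
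\item\label{g:half} We have $\lambda(D,1)\le2\lambda(D,\half)$ and $\lambda(D,\half)\le v(P(D,1))$.
\item\label{g:super} We have $\lambda(D',c)-\lambda(D',c')\le\lambda(D,c)-\lambda(D,c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{g:x} follows from $p_i(D')\le p_i(D)$ and implies the second inequality of~\ref{g:q}. The first inequality of~\ref{g:q} is clear if $s(D)\le c$. Otherwise,
\[
q_a(D,c)=c-\sum_{b\ne a}q_b(D,c)\ge c-\sum_{b\ne a}q_b(D',c)\ge q_a(D',c)\ge q_a(D',c').
\]
Halving a fractional solution gives the first inequality of~\ref{g:half}. Since all items of $D$ are small, either $P(D,1)=D$ or $s(P(D,1))>1/2$, which gives the second. For~\ref{g:super}, lay out the items of $D$ as consecutive intervals in greedy order, and let $d_D(\tau)$ be the density at position $\tau$, or $0$ beyond the last item. Then $\lambda(D,c)=\int_0^cd_D(\tau)\,d\tau$ and $d_{D'}\le d_D$.
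\end{proof}

\section{General Knapsack}

In this section, we improve both bounds for an arbitrary number of agents and arbitrary items.

\subsection{A Deterministic Mechanism}

\begin{theorem}\label{thm:general}
There is a strategyproof and $(\sqrt2-1)$-approximate deterministic mechanism.
\end{theorem}

Throughout this subsection, let $\rho=1+\sqrt2=1/(\sqrt2-1)$. The mechanism first looks for an agent that can be given the entire knapsack. For a large item $i$ of agent $k$, let
\[
h(i)=\max\bigl\{v(Z)-v_i\cdot\mathbf 1[s(Z)>s_i]\bigm|Z\subseteq E_{-k}\text{ feasible}\bigr\}.
\]
Agent $k$ is \emph{dominant} if it owns a large item $i$ with $h(i)\le\sqrt2\,\OPT(E_k)$. This definition is motivated by the following bound.

\begin{lemma}\label{lem:h}
For every large item $i\in E_k$, we have $\OPT(E)\le\OPT(E_k)+h(i)$.
\end{lemma}

\begin{proof}
Let $O$ be an optimal solution. If $s(O_{-k})\le s_i$, then $v(O_{-k})\le h(i)$ and $v(O_k)\le\OPT(E_k)$. Otherwise, $v(O_{-k})\le h(i)+v_i$ and $s(O_k)<g_i$. In this case $i\notin O_k$ and $O_k\cup\{i\}$ is feasible, so $v(O_k)\le\OPT(E_k)-v_i$.
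\end{proof}

If no agent is dominant, the mechanism tries to combine a large item with items of other agents. A large item $i$ of agent $k$ is \emph{eligible} if
\begin{enumerate}[label=(E\arabic*)]
\item\label{e:large} $v_j\le v_i$ for every large item $j\in E_{-k}$ with $s_j\le s_i$;
\item\label{e:rest} $v\bigl(Z\setminus P(N_{-k},g_i)\bigr)\le\sqrt2\,v_i$ for every $Z\subseteq E_{-k}$ with $s(Z)\le s_i$;
\item\label{e:small} $\lambda(N_{-k},\half)\le v_i$; and
\item\label{e:opt} $\OPT(E_{-k})\le\rho\,v_i$.
\end{enumerate}
Condition~\ref{e:rest} compares $i$ with what the other agents could put in its place, ignoring the items that the greedy solution fits into the gap of $i$ anyway. An agent $k$ that owns an eligible item is a \emph{candidate}, and $t_k<1/2$ denotes the smallest gap of an eligible item of $k$. Candidates are ranked by increasing $t_k$, with ties broken in favor of smaller indices.

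The mechanism, which we call \Gap, is given as Algorithm~\ref{alg:gap}. A unique candidate leaves its gap to the greedy solution of the other agents, who are capped at the quotas they would get without any candidate. If there are several candidates, the gap of the first goes to the second. In all cases, the quotas sum to at most~$1$.

\begin{algorithm}[t]
\caption{\Gap}\label{alg:gap}
\begin{algorithmic}
\Require set of items $E$, partitioned into $E_1,\dots,E_n$
\Ensure quotas $Q_1,\dots,Q_n$; quotas that are not set are $0$
\If{some agent is dominant}
\State $Q_k\gets1$ for the dominant agent $k$ of smallest index
\ElsIf{there is no candidate}
\State $Q_a\gets q_a(N,1)$ for every $a\in[n]$
\ElsIf{there is exactly one candidate $k$}
\State $Q_a\gets\min\{q_a(N_{-k},t_k),\,q_a(N,1)\}$ for every $a\ne k$
\State $Q_k\gets1-\sum_{a\ne k}Q_a$
\Else
\State $Q_k\gets1-t_k$ and $Q_{k'}\gets t_k$ for the first candidate $k$ and the second candidate $k'$
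\EndIf
\end{algorithmic}
\end{algorithm}

Strategyproofness rests on the fact that hiding items can only worsen an agent's own standing and improve that of the others.

\begin{lemma}\label{lem:gap-sp}
The quotas of \Gap\ are monotone.
\end{lemma}

\begin{proof}
Let $E'$ be a deviation of $a$. For a large item $i$ of any agent $k$, both $h(i)$ and the eligibility of $i$ depend only on $i$ and $E_{-k}$. Removing items from $E_{-k}$ cannot increase $h(i)$, and it preserves eligibility; for~\ref{e:rest}, this follows from Lemma~\ref{lem:greedy}\ref{g:x}. We obtain two facts.
\begin{itemize}
\item If $a$ is dominant in $E'$, it is dominant in $E$. If $a$ is a candidate in $E'$, it is a candidate in $E$ and $t_a(E)\le t_a(E')$.
\item If $k\ne a$ is dominant in $E$, it is dominant in $E'$. If $k\ne a$ is a candidate in $E$, it is a candidate in $E'$ and $t_k(E')\le t_k(E)$.
\end{itemize}

Suppose that $E'$ has a dominant agent. Then either $Q_a(E')=0$, or $a$ is the dominant agent of smallest index in $E'$, hence also in $E$, and $Q_a(E)=1$. If $E'$ has no dominant agent but $E$ has one, this agent is $a$ and again $Q_a(E)=1$. We may thus assume that neither instance has a dominant agent and that $Q_a(E')>0$. Note that the first candidate $k$ always has a quota of at least $1-t_k>1/2$. Four cases remain.

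\emph{Case 1: $a$ is the first candidate in $E'$.} Then $a$ is the first candidate in $E$. If $E'$ has another candidate, $Q_a(E')=1-t_a(E')\le1-t_a(E)\le Q_a(E)$. Otherwise, $a$ is the only candidate in both instances. By Lemma~\ref{lem:greedy}\ref{g:q}, we then have $Q_b(E)\le Q_b(E')$ for all $b\ne a$, so $Q_a(E)\ge Q_a(E')$.

\emph{Case 2: $a$ is the second candidate in $E'$, behind $k$.} Then $Q_a(E')=t_k(E')<1/2$. In $E$, agent $a$ is either first, or second behind $k$ with quota $t_k(E)\ge t_k(E')$.

\emph{Case 3: the only candidate in $E'$ is some $k\ne a$.} Then
\[
Q_a(E')=\min\{q_a(N'_{-k},t_k(E')),\,q_a(N',1)\}\le t_k(E')<1/2,
\]
and only $a$ and $k$ can be candidates in $E$. If $a$ is one, we conclude as in Case~2. Otherwise, $Q_a(E)$ equals $\min\{q_a(N_{-k},t_k(E)),q_a(N,1)\}$ or $q_a(N,1)$, and Lemma~\ref{lem:greedy}\ref{g:q} applies.

\emph{Case 4: $E'$ has no candidate.} Then $Q_a(E')=q_a(N',1)\le q_a(N,1)$, and only $a$ can be a candidate in $E$. If it is not, $Q_a(E)=q_a(N,1)$. If it is, $Q_a(E)\ge1-\sum_{b\ne a}q_b(N,1)\ge q_a(N,1)$.
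\end{proof}

We turn to the approximation factor. A large item that violates~\ref{e:rest} is beaten by a set that fits in its place, typically a large item with a wider gap together with some small items. We need to control the value that is lost when this happens repeatedly. To this end, we define the nondecreasing function
\[
\psi(c)=\lambda(N,c)+v(P(N,c)).
\]

\begin{lemma}\label{lem:psi}
If $0\le c\le c'\le1$ and $Z\subseteq N\setminus P(N,c)$ has size at most $c'-c$, then $\psi(c)+v(Z)\le\psi(c')$.
\end{lemma}

\begin{proof}
Let $P=P(N,c)$. We may assume that $Z\neq\emptyset$, so there is a first item $y$ of $N\setminus P$ in greedy order. If $y\notin P(N,c')$, then $\psi(c')-\psi(c)=(c'-c)\,v_y/s_y\ge v(Z)$, because no item of $Z$ is denser than $y$. If $y\in P(N,c')$, then $v(P(N,c'))\ge\lambda(N,c)$. Moreover, $\lambda(N,c')\ge v(P)+v(Z)$ because $s(P\cup Z)\le c'$. Adding these two inequalities proves the claim.
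\end{proof}

\begin{lemma}\label{lem:key}
Let $S=\lambda(N,\half)$, and let $v^*$ be the largest value of an eligible item, or $0$ if there is none. Then $\OPT(E)\le\rho\max\{S,v^*\}$.
\end{lemma}

\begin{proof}
Let $T=\OPT(E)/\rho$ and suppose that $T>S$. We show that there is an eligible item of value at least $T$. For a large item $i$, let $\Phi(i)=\sqrt2\,v_i+\psi(g_i)$.

A feasible set of small items has value at most $\lambda(N,1)\le2S<\OPT(E)$, so an optimal solution contains a large item $i_0$. With $Y=\lambda(N,g_{i_0})\le S<T$, we have $v_{i_0}\ge\rho T-Y>T$ and
\[
\Phi(i_0)\ge\sqrt2\,(\rho T-Y)+Y=(2+\sqrt2)T-(\sqrt2-1)Y\ge3T.
\]
Among the large items of value at least $T$, let $i$ maximize $\Phi$, and let $k$ be its owner. Then $\Phi(i)\ge3T$. Conditions~\ref{e:small} and~\ref{e:opt} hold for $i$ because $v_i\ge T$. Condition~\ref{e:large} holds because an item $j$ violating it would have $v_j>T$ and $\Phi(j)>\Phi(i)$.

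Suppose that~\ref{e:rest} fails. Then there is a set $Z\subseteq E_{-k}\setminus P(N_{-k},g_i)$ with $s(Z)\le s_i$ and $v(Z)>\sqrt2\,v_i$. By Lemma~\ref{lem:greedy}\ref{g:x}, $Z$ is also disjoint from $P(N,g_i)$. If $Z$ has no large item, then $Z\cup P(N,g_i)$ is a feasible set of small items, so
\[
\Phi(i)<v(Z)+v(P(N,g_i))+\lambda(N,g_i)\le2S+S<3T,
\]
a contradiction. Hence $Z$ contains a large item $j$, and $Z\setminus\{j\}$ consists of small items of total size at most $g_j-g_i$. Lemma~\ref{lem:psi} gives
\[
v_j+\psi(g_j)\ge v(Z)+\psi(g_i)>\Phi(i)\ge3T.
\]
Since $\psi(g_j)\le2S<2T$, it follows that $v_j>T$ and $\Phi(j)>\Phi(i)$, which contradicts the choice of $i$.
\end{proof}

It remains to analyze the four branches of the mechanism. With several candidates, most agents receive nothing. This is affordable because every small item is then covered by condition~\ref{e:small} for at least one candidate.

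\begin{proof}[Proof of Theorem~\ref{thm:general}]
\Gap\ is strategyproof by Lemmas~\ref{lem:quota} and~\ref{lem:gap-sp}. Let $A$ be the value that it packs; we show that $\OPT(E)\le\rho A$. If some agent is dominant, this follows from Lemma~\ref{lem:h}. Assume from now on that no agent is dominant, and let $P^*=P(N,1)$ and $S=\lambda(N,\half)$. By Lemma~\ref{lem:greedy}\ref{g:half}, we have $v(P^*)\ge S$.

\emph{No candidate.} Each agent $a$ can pack $P^*_a$, so $A\ge S$, and Lemma~\ref{lem:key} applies with $v^*=0$.

\emph{One candidate.} Let $k$ be the candidate, let $i$ be an eligible item of $k$ with gap $t_k$, and let $P=P(N_{-k},t_k)$. Each agent $a\ne k$ can pack $P_a\cap P^*_a$. Moreover, $Q_k\ge s_i$ and $Q_k\ge q_k(N,1)\ge s(P^*_k)$. Both $P$ and $P^*_{-k}$ are initial segments of the greedy order of $N_{-k}$, so one contains the other.

If $P^*_{-k}\subseteq P$, then $A\ge v(P^*)\ge S$. In addition, all eligible items belong to $k$ and have size at most $s_i$, so $A\ge v^*$, and Lemma~\ref{lem:key} applies. If $P\subseteq P^*_{-k}$, then $A\ge v_i+v(P)$. Conditions~\ref{e:rest} and~\ref{e:opt} give $h(i)\le\sqrt2\,v_i+v(P)\le\sqrt2A$. Since $k$ is not dominant, $\OPT(E_k)<h(i)/\sqrt2\le A$. Lemma~\ref{lem:h} now yields $\OPT(E)\le\rho A$.

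\emph{Several candidates.} We first note that every eligible item $i$, with owner $a$, satisfies $h(i)\le2v_i$. Indeed, let $Z\subseteq E_{-a}$ be feasible. If $s(Z)>s_i$, then $v(Z)-v_i\le\sqrt2\,v_i$ by~\ref{e:opt}. If $s(Z)\le s_i$ and $Z$ has a large item, then $v(Z)\le2v_i$ by~\ref{e:large} and~\ref{e:small}. If $Z$ has no large item, then $v(Z)\le2v_i$ by~\ref{e:small} and Lemma~\ref{lem:greedy}\ref{g:half}. As $a$ is not dominant, we conclude that $\OPT(E_a)<\sqrt2\,v_i$.

Now let $k$ and $k'$ be the first two candidates, and let $i$ and $i'$ be eligible items of theirs with gaps $t=t_k$ and $t_{k'}\ge t$. Let $w=v_i$ and $w'=\OPT(E_{k'},t)$, so that $A\ge w+w'$. By~\ref{e:large}, $v_{i'}\le w$. Hence, for both $a\in\{k,k'\}$,
\begin{equation}\label{eq:both}
\OPT(E_a)\le\sqrt2\,w,\qquad\lambda(N_{-a},\half)\le w,\qquad\OPT(E_{-a})\le\rho w.
\end{equation}
Let $O$ be an optimal solution. We show that $v(O)\le\rho w+w'$.

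If $s(O_{k'})\le t$, then $v(O)\le w'+\OPT(E_{-k'})\le w'+\rho w$. If $s(O_a)\ge1/2$ for some $a\in\{k,k'\}$, then $O_{-a}$ consists of small items of total size at most $1/2$, so $v(O)\le\sqrt2\,w+w=\rho w$. We may therefore assume that $t<s(O_{k'})<1/2$ and $s(O_k)<1/2$.

If $O$ has no large item, divide the items of $O\setminus(O_k\cup O_{k'})$ fractionally between $O_k$ and $O_{k'}$ so that both parts have size at most $1/2$. This shows that $v(O)\le\lambda(N_{-k'},\half)+\lambda(N_{-k},\half)\le2w$.

Otherwise, $O$ contains a large item $j$, which belongs to neither $k$ nor $k'$. Since $s_j<1-t=s_i$, condition~\ref{e:large} gives $v_j\le w$. If $s(O_k)\le t$, then $O_k\cup\{i\}$ is feasible and $i\notin O_k$, so $v(O_k)\le(\sqrt2-1)w$ by~\eqref{eq:both}. Together with $v(O_{-k})\le v_j+\lambda(N_{-k},\half)\le2w$, we get $v(O)\le\rho w$. If $s(O_k)>t$, then $s(O_{-k})<s_i$. With $P=P(N_{-k},t)$, we partition $O$ into
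\[
O_{-k}\setminus P,\qquad O_{k'}\cap P,\qquad\text{and}\qquad O_k\cup(O_{-k'}\cap P).
\]
The first set has value at most $\sqrt2\,w$ by~\ref{e:rest}. The second has size at most $t$ and thus value at most $w'$. The third is a subset of $N_{-k'}$ of size at most $g_j<1/2$ and thus has value at most $w$. Hence $v(O)\le\rho w+w'$.
\end{proof}

\subsection{An Upper Bound}

For $n\ge2$, let $r_n$ be the unique solution in $(0,1)$ of $r^{n-1}(1+r)=1$, and let $\alpha_n=r_n^{n-1}=1/(1+r_n)$. We have $\alpha_2=1/\phi$, $\alpha_3\approx0.570$, and $\alpha_4\approx0.550$. Since $r_n$ increases to $1$, the sequence $\alpha_n$ decreases to $1/2$.

\begin{theorem}\label{thm:upper}
Let $n\ge2$ and $\varepsilon>0$, and let $\M$ be a strategyproof deterministic mechanism for $n$ agents that is $\alpha$-approximate on $\calI_\varepsilon$. Then $\alpha\le\alpha_n$. In particular, no strategyproof deterministic mechanism for an arbitrary number of agents is $\alpha$-approximate for $\alpha>1/2$.
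\end{theorem}

We extend the two-agent construction of~\cite{FJ} to a chain of large items, each slightly less valuable than the one before but with a much wider gap. Whichever item the mechanism selects, we give its owner additional items that fit only with the later items of the chain.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $r=r_n$ and suppose that $\alpha>\alpha_n$. Fix an integer $m>1/\varepsilon$ and $\delta\in(0,1)$ such that $1/(1+r-\delta)<\alpha$. In the instance $E'$, each agent $j\in[n]$ owns a single large item $j$ with value $v_j=r^{j-1}$ and gap $g_j=\frac14(2m)^{j-n}$. Then $E'\in\calI_\varepsilon$ and $\OPT(E')=1$. As $v_n=\alpha_n<\alpha$, we have $\M(E')=\{j\}$ for some $j<n$.

Obtain $E$ by giving agent $j$ a set $X$ of $m$ additional items, each with size in $(g_j,2g_j]$ and value at most $\varepsilon$, such that $v(X)=(1-\delta)v_j$. Then $E\in\calI_\varepsilon$. Since $E'$ is a deviation of agent $j$, this agent receives value at least $v_j>v(X)$ in $\M(E)$, so item $j$ is packed. No other item fits with it, and thus $v(\M(E))=v_j$. On the other hand, $s(X)\le2mg_j=g_{j+1}$, so $X\cup\{j+1\}$ is feasible. Therefore,
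\[
\frac{v(\M(E))}{\OPT(E)}\le\frac{v_j}{(1-\delta)v_j+rv_j}<\alpha,
\]
a contradiction.
\end{proof}

The sizes and values in $X$ can be chosen generically, so the bound also holds under the assumption of~\cite{CKK} that there are no ties.

\section{Knapsack with Small Items of Low Value}

We now show that the bound of $1/2$ can be attained up to one small item. Let $\mu(E)$ be the largest value of a small item in $E$, or $0$ if there is none.

\begin{theorem}\label{thm:stable}
There is a strategyproof deterministic mechanism $\M$ such that $v(\M(E))\ge\frac12\OPT(E)-\mu(E)$ for every instance $E$.
\end{theorem}

The mechanism scores each large item by adding to its value the fractional greedy solution in its gap. To represent the option of packing no large item, we use a dummy item $\bot$ without owner, with $v_\bot=0$ and $g_\bot=1$. A large item $i$ of agent $k$ is \emph{stable} if
\begin{equation}\label{eq:stable}
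v_i+\lambda(N_{-k},g_i)\ge v_j+\lambda(N_{-k},g_j)
\end{equation}
holds for $j=\bot$ and for every large item $j\in E_{-k}$ with $g_j\ge g_i$. The mechanism \Stable, given as Algorithm~\ref{alg:stable}, selects the stable item with the smallest gap. We call its owner the \emph{winner}.

\begin{algorithm}[t]
\caption{\Stable}\label{alg:stable}
\begin{algorithmic}
\Require set of items $E$, partitioned into $E_1,\dots,E_n$
\Ensure quotas $Q_1,\dots,Q_n$
\If{there is no stable item}
\State $t\gets1$ and $Q_a\gets q_a(N,t)$ for every $a\in[n]$
\Else
\State $i\gets$ a stable item with the smallest gap, ties broken by the index of the owner
\State $k\gets$ the owner of $i$, and $t\gets g_i$
\State $Q_a\gets q_a(N,t)$ for every $a\ne k$, and $Q_k\gets1-\sum_{a\ne k}Q_a$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:stable-sp}
The quotas of \Stable\ are monotone.
\end{lemma}

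\begin{proof}
Let $E'$ be a deviation of $a$, and let $t$ and $t'$ be the values computed for $E$ and $E'$. The stability of an item of $a$ is the same in both instances. By Lemma~\ref{lem:greedy}\ref{g:super}, an item of another agent that is stable in $E$ is also stable in $E'$.

If $a$ wins in $E'$, it therefore wins in $E$, with $t\le t'$. By Lemma~\ref{lem:greedy}\ref{g:q}, the other agents have weakly smaller quotas in $E$ than in $E'$, so $Q_a(E)\ge Q_a(E')$. If $a$ wins in neither instance, then $t'\le t$ and $q_a(N',t')\le q_a(N,t)$. Finally, suppose that $a$ wins in $E$ only. If $E'$ has a winner, then $Q_a(E')\le t'<1/2<1-t\le Q_a(E)$. If not, $Q_a(E)\ge1-\sum_{b\ne a}q_b(N,1)\ge q_a(N,1)\ge q_a(N',1)=Q_a(E')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
\Stable\ is strategyproof by Lemmas~\ref{lem:quota} and~\ref{lem:stable-sp}. Let $A$ be the value that it packs and $\mu=\mu(E)$. Among the large items and $\bot$, let $j$ maximize $v_j+\lambda(N,g_j)$. Let $O$ consist of $P(N,g_j)$ and, unless $j=\bot$, the item $j$. Then $O$ is feasible and
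\[
\OPT(E)\le v_j+\lambda(N,g_j)\le v(O)+\mu.
\]
If $j\ne\bot$, then $j$ is stable by Lemma~\ref{lem:greedy}\ref{g:super}. Thus, if there is no stable item, we have $j=\bot$ and $A\ge v(O)\ge\OPT(E)-\mu$.

Otherwise, let $i$, $k$, and $t$ be as in Algorithm~\ref{alg:stable}, and note that $g_j\ge t$. Let $P=P(N,t)$ and $u=\OPT(E_k,Q_k)$. Each agent $a\ne k$ can pack $P_a$, and $Q_k\ge s_i+q_k(N,t)\ge s_i+s(P_k)$. Hence,
\[
A\ge u+v(P_{-k})\qquad\text{and}\qquad A\ge v_i+v(P)\ge v_i+\lambda(N,t)-\mu.
\]
It suffices to show that $v(O)\le2A+\mu$.

Suppose first that $s(O_k)\le Q_k$, so that $v(O_k)\le u\le A$. We apply~\eqref{eq:stable} to $j$ if $j\notin E_k$, and to $\bot$ otherwise. In both cases, we obtain $v(O_{-k})\le v_i+\lambda(N_{-k},t)\le A+\mu$.

Suppose now that $s(O_k)>Q_k$. Then $s(O_{-k})<\sum_{a\ne k}q_a(N,t)<1/2$. Thus $O_{-k}$ has no large item and is an initial segment of the greedy order of $N_{-k}$. If it contained an item outside $P$, it would contain all items of $N_{-k}$ that are used by $x(N,t)$, contradicting the bound on its size. Hence $O_{-k}\subseteq P_{-k}$. It remains to show that $v(O_k)\le2u+\mu$. If $j\in E_k$, then $s_j\le s_i\le Q_k$ and $s(O_k\setminus\{j\})<1/2<Q_k$, so $v(O_k)\le2u$. Otherwise, $O_k$ consists of small items. List them in any order and remove the first item at which the total size exceeds $1/2$. The items before it and the items after it each have total size at most $1/2<Q_k$, so $v(O_k)\le2u+\mu$.
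\end{proof}

Together with Theorem~\ref{thm:upper}, this determines the best factor on $\calI_\varepsilon$ up to $\varepsilon$.

\begin{corollary}\label{cor:eps}
For every $\varepsilon>0$, there is a strategyproof deterministic mechanism that is $(\frac12-\varepsilon)$-approximate on $\calI_\varepsilon$ for any number of agents, and there is none that is better than $\frac12$-approximate.
\end{corollary}

\section{Two Agents}

In this section, we close the gap for $n=2$. We write $\bar a$ for the agent other than $a$.

\begin{theorem}\label{thm:two}
There is a strategyproof and $1/\phi$-approximate deterministic mechanism for two agents. This factor is best possible.
\end{theorem}

The upper bound is due to~\cite{FJ} and is the case $n=2$ of Theorem~\ref{thm:upper}. For the mechanism, we refine the correction term in the definition of $h$. For $q\in[\half,1]$, let
\[
e_a(q)=\max\{v(W)-\OPT(W,1-q)\mid W\subseteq E_a,\ s(W)\le q\}.
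\]
This is a value that $a$ can add, using capacity $q$, to any of its sets of size at most $1-q$. Note that $e_a(\half)=0$. For a feasible set $Z\subseteq E_a$, let $\sigma(Z)=\max\{s(Z),\half\}$ and define the \emph{excess} of $Z$ as
\[
\ex(Z)=v(Z)-e_{\bar a}(\sigma(Z))\le v(Z).
\]
Let $H_a$ be the largest excess of a feasible subset of $E_a$. The empty set shows that $H_a\ge0$.

\begin{lemma}\label{lem:two-ub}
For each agent $a$, we have $\OPT(E)\le\OPT(E_a)+H_{\bar a}$.
\end{lemma}

\begin{proof}
Let $O$ be an optimal solution and $q=\sigma(O_{\bar a})$. Then $v(O_{\bar a})\le H_{\bar a}+e_a(q)$, so it suffices to show that $v(O_a)+e_a(q)\le\OPT(E_a)$. This is clear for $q=1/2$. Otherwise, $s(O_a)\le1-q$. If $W$ attains $e_a(q)$, then $O_a\cup W$ is feasible and has value at least $v(O_a)+v(W)-\OPT(W,1-q)=v(O_a)+e_a(q)$.
\end{proof}

We say that agent $a$ \emph{can claim} $q\in[\half,1]$ if
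\begin{equation}\label{eq:claim}
\phi\cdot\ex(Z)\le\OPT(E_a,q)+\OPT(Z,1-q)\qquad\text{for every feasible }Z\subseteq E_{\bar a}.
\end{equation}
The right-hand side is upper semicontinuous in $q$, so the claims of $a$ form a closed set. We let $c_a$ be the largest claim of $a$, with $c_a=-\infty$ if there is none. The mechanism \Split, given as Algorithm~\ref{alg:split}, grants the larger of the two claims.

\begin{algorithm}[t]
\caption{\Split}\label{alg:split}
\begin{algorithmic}
\Require set of items $E$, partitioned into $E_1$ and $E_2$
\Ensure quotas $Q_1,Q_2$
\State $a\gets1$ if $c_1\ge c_2$, and $a\gets2$ otherwise
\State $Q_a\gets c_a$ and $Q_{\bar a}\gets1-c_a$
\end{algorithmic}
\end{algorithm}

The main step is to show that the mechanism is well defined. This is where we use the identity $1+1/\phi=\phi$ to compare the two agents.

\begin{lemma}\label{lem:two-exists}
Some agent can claim some $q\in[\half,1]$.
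\end{lemma}

\begin{proof}
Call a feasible set $X\subseteq E_a$ \emph{strong} for $a$ if $\phi\cdot\ex(X)\ge H_{\bar a}$. If $H_a\ge H_{\bar a}$, then a set of excess $H_a$ is strong for $a$, so strong sets exist. Among the strong sets of both agents, let $X$ maximize $q=\sigma(X)$, and suppose that $X$ is strong for $a$. We show that $a$ can claim $q$.

Let $X^*\subseteq E_a$ be a feasible set of excess $H_a$. Since $\ex(X^*)\ge\ex(X)$, this set is also strong. Hence $s(X^*)\le q$ and $\OPT(E_a,q)\ge v(X^*)\ge H_a$.

Now let $Z\subseteq E_{\bar a}$ be feasible. If $\sigma(Z)>q$, then $Z$ is not strong, so $\phi\cdot\ex(Z)<H_a\le\OPT(E_a,q)$. If $\sigma(Z)\le q$, then $e_{\bar a}(q)\ge v(Z)-\OPT(Z,1-q)$, and therefore
\begin{align*}
\OPT(E_a,q)+\OPT(Z,1-q)&\ge\ex(X)+e_{\bar a}(q)+\OPT(Z,1-q)\\
&\ge H_{\bar a}/\phi+v(Z)\ge(1/\phi+1)\,\ex(Z)=\phi\cdot\ex(Z).
\end{align*}
Thus,~\eqref{eq:claim} holds in both cases.
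\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We first show that the quotas of \Split\ are monotone. Let $E'$ be a deviation of $a$. Hiding items cannot increase $e_a(q)$ or $\OPT(E_a,q)$, so every claim of $a$ in $E'$ is also a claim in $E$. The constraints~\eqref{eq:claim} for $\bar a$ in $E'$ are a subset of those in $E$. Hence $c_a(E')\le c_a(E)$ and $c_{\bar a}(E')\ge c_{\bar a}(E)$. If the claim of $a$ is granted in $E'$, then a weakly larger claim of $a$ is granted in $E$. Otherwise, $Q_a(E')=1-c_{\bar a}(E')\le1/2$, while $Q_a(E)$ is either at least $1/2$ or equal to $1-c_{\bar a}(E)\ge Q_a(E')$. By Lemma~\ref{lem:quota}, \Split\ is strategyproof.

For the approximation factor, let $a$ be the agent whose claim is granted, and let $A=\OPT(E_a,c_a)+\OPT(E_{\bar a},1-c_a)$ be the packed value. By~\eqref{eq:claim}, we have $\phi H_{\bar a}\le A$. If $c_a=1$, then $\OPT(E_a)=A$. Otherwise, $a$ cannot claim $1$, which means that $\OPT(E_a)<\phi H_{\bar a}\le A$. In both cases, Lemma~\ref{lem:two-ub} yields $\OPT(E)\le A+A/\phi=\phi A$.
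\end{proof}

\section{Discussion}

We have determined the best factor of a deterministic strategyproof mechanism for two agents and, up to the value of one small item, for an arbitrary number of agents. The main open question is whether $1/2$ can be attained without the additive loss. By Theorem~\ref{thm:stable}, an upper bound below $1/2$ would have to use small items that carry a constant fraction of the optimal value.

Such items are also what limits \Gap. Let $\varepsilon>0$ be small and consider four agents, each with one item, where the pairs of value and size are
\[
(\sqrt2-2\varepsilon,\,7/8),\qquad(1-\varepsilon,\,3/4),\qquad(1,\,1/8),\qquad(\varepsilon,\,\varepsilon/16).
\]
No agent is dominant. The last item keeps the third one out of the greedy solution in the gap of the first, so the first item violates~\ref{e:rest}. The second item violates~\ref{e:small}. The mechanism thus packs value $1+\varepsilon$, while the optimum is $1+\sqrt2-2\varepsilon$. Our analysis is therefore tight, and a better factor requires a different mechanism.

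Like the mechanisms of~\cite{CKK}, ours solve knapsack problems exactly. We leave open whether the same factors can be approached in polynomial time.

\end{document}
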